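\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hP}{\widehat{\PP}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Torelli theorems for nodal Fano hypersurfaces and double solids}
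\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the generic Torelli theorem for one-nodal quartic threefolds and one-nodal
cubic fivefolds, the two sporadic cases left open by Kim and Tenie.
More generally, we prove it for quartic threefolds, cubic fivefolds, and sextic double solids
with up to $8$, $7$, and $20$ nodes in general position, respectively.
For intersections of a quadric and a cubic in $\PP^5$ with $k \le 6$ nodes
we show that the period map has degree exactly $k+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine, for several classical families of nodal Fano varieties $X$,
to what extent $X$ can be recovered from the principally polarized intermediate Jacobian
$\Jac(\hX)$ of its blowup $\hX$ at the nodes.

For smooth hypersurfaces of degree $d$ in $\PP^n$ the generic Torelli theorem was proved by
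Donagi~\cite{Do} outside a few series of pairs $(n,d)$, and Voisin~\cite{Vo} reduced the
exceptions to a finite number.
For hypersurfaces with one node it was recently proved by Kim and Tenie~\cite[Theorem~1.2]{KT}
for all $n,d \ge 3$, with the following possible exceptions:
\begin{itemize}
\item the series $d \mid n+1$ and the series $d = 4$, $4 \mid n-1$, which come from Donagi's method;
\item the sporadic pairs $(3,3)$, $(4,3)$, $(4,4)$, and $(6,3)$.
\end{itemize}
For $(3,3)$ the period map is constant, and the case $(4,3)$ reduces to the Torelli theorem for
curves of genus~$4$ by projection from the node~\cite{ClG}.
Here we settle the other two sporadic cases. We do not address the two infinite series.

\begin{theorem}
\label{thm:one}
The period maps $X \mapsto \Jac(\hX)$ for one-nodal quartic threefolds and for one-nodal cubic
fivefolds are generically injective on isomorphism classes.
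\end{theorem}

What sets these cases apart is that the middle cohomology has only two Hodge components, and
the node affects both. Thus no component is a full graded piece of the Jacobian ring, whereas
the argument of~\cite{KT} starts from such pieces.

\subsection{Varieties with several nodes}

Our proof works whenever $(n-2)(d-2) = 4$, and it allows several nodes.
Let $f$ be a form of degree $d$ on $\PP^n$, where $(n,d)$ is one of the three solutions of this
equation. We call $f$ {\sf admissible} if the singular points of $\{f=0\}$ are $k \ge 1$ nodes
satisfying the condition in Table~\ref{table:main}.
We denote by $X_f$ the Fano variety listed in the table, and by $\cS_k$ the variety of admissible
forms with $k$ nodes.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{c|l|l|c}
$(n,d)$ & $X_f$ & condition on the nodes & $\dim\Jac(\hX_f)$ \\
\hline
$(3,6)$ & double solid $w^2 = f$ & independent conditions on cubics (so $k \le 20$) & $52-k$ \\
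$(4,4)$ & quartic threefold $f=0$ & linearly general position and $k \le 8$ & $30-k$ \\
$(6,3)$ & cubic fivefold $f=0$ & linearly independent (so $k \le 7$) & $21-k$
\end{tabular}
\medskip
\caption{Admissible forms}
\label{table:main}
\end{table}

Every one-nodal form is admissible, so Theorem~\ref{thm:one} is a special case of the next result.

\begin{theorem}
\label{thm:main}
For each row of Table~\textup{\ref{table:main}} and each $k$ there is a dense open
$\GL_{n+1}$-invariant subset $\cS_k^\circ \subset \cS_k$ with the following property.
If $f \in \cS_k^\circ$, $f' \in \cS_k$, and $\Jac(\hX_f) \cong \Jac(\hX_{f'})$,
then $f$ and $f'$ differ by a linear change of coordinates.
\end{theorem}

\subsection{Intersections of a quadric and a cubic}

Let $\cX_k$ be the set of isomorphism classes of threefolds $X \subset \PP^5$ cut out on a smooth
quadric by a cubic, whose singular points are $k$ linearly independent nodes.
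For $0 \le k \le 6$ this family is nonempty and irreducible, see \S\ref{ss:projection}.
Here the Torelli theorem fails as soon as there is a node, and we describe the failure exactly.

\begin{theorem}
\label{thm:23}
Let $0 \le k \le 6$ and let $X \in \cX_k$ be general. There are exactly $k+1$ threefolds
$X' \in \cX_k$ with $\Jac(\hX') \cong \Jac(\hX)$, and they are all birational to $X$.
\end{theorem}

Factorial one-nodal prime Fano threefolds of genus $2$, $3$, and $4$ are weighted complete
intersections of the same types as the smooth ones~\cite[Theorem~1.6]{KP}.
So for $k=1$ our results say that the period maps of these three families have degree
$1$, $1$, and $2$. We do not treat genus $5$; for genus $6$ see~\cite{DIM}.

\subsection{Outline of the proofs}

We follow Donagi's strategy of reconstructing $f$ from the differential of the period map
by means of a symmetrizer lemma; see~\cite{Do,DG} for the smooth case and~\cite{KT} for the first
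nodal versions.
Let $I$ be the ideal of the nodes, $J$ the Jacobian ideal, and $N = I/J$.
The differential of the period map is the multiplication
\begin{equation*}
N_d \times N_{d-1} \longrightarrow N_{2d-1}.
\end{equation*}
We show in Proposition~\ref{prop:symmetrizer} that its symmetrizer is the space of linear forms.
This recovers the module structure of $N$ in degrees $d-1$ and $d$.
A vanishing of $\Ext$-groups (Lemma~\ref{lem:hom}) then recovers $J$ in one step, with no
iteration of the symmetrizer construction. The reconstruction works for every admissible form.

To prove Theorem~\ref{thm:23} we identify a threefold in $\cX_k$ with a cubic fivefold having
$k+1$ nodes, one of which is marked. The intermediate Jacobian remembers the fivefold and
forgets the marking.

\subsection{Notation and conventions}

We work over $\CC$. Isomorphisms of intermediate Jacobians preserve the polarizations.
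We write $R = \CC[x_0,\dots,x_n]$ and $f_i = \partial f/\partial x_i$.
For an admissible form $f$ we denote by $Z \subset \PP^n$ its set of nodes and by $\cI$ the
ideal sheaf of $Z$, and we set
\begin{equation*}
I = \bigoplus_e H^0(\cI(e)), \qquad
I^{(2)} = \bigoplus_e H^0(\cI^2(e)), \qquad
J = (f_0,\dots,f_n), \qquad
N = I/J.
\end{equation*}
The same objects for a second form $f'$ are marked by a prime.
We define $m$ by $\dim X_f = 2m-1$.
In all three cases we have
\begin{equation}
\label{eq:numerics}
(n+1)(d-2) = 3d-2, \qquad (n-1)(d-2) = d+2, \qquad H^1(\cI(e)) = 0 \quad\text{for $e \ge d-2$}.
\end{equation}
In particular, $I$ is $(d-1)$-regular, and $\cS_k$ is smooth with tangent space $I_d$ at $f$.

\section{Preliminaries}

In this section we fix an admissible form $f$, collect the properties of the module $N$,
and relate it to the Hodge structure of $\hX_f$.

\subsection{The Jacobian module}

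Since the singular points are nodes, $I$ is the saturation of $J$.
For a hypersurface with isolated singularities the graded $R$-module $J^{\mathrm{sat}}/J$ is
self-dual, with shift $(n+1)(d-2)$; see~\cite[Theorems~3.2 and~3.4]{Se} or~\cite{vSW}.
Thus there are perfect pairings
\begin{equation}
\label{eq:duality}
\langle -,- \rangle \colon N_e \times N_{3d-2-e} \longrightarrow \CC
\qquad\text{with}\qquad
\langle ru, v \rangle = \langle u, rv \rangle \quad\text{for $r \in R$}.
\end{equation}

Let $K_\bullet$ be the Koszul complex of $f_0,\dots,f_n$, so that $K_j$ is a sum of copies of
$R(-j(d-1))$. The next lemma is standard, cf.~\cite{Di}.

\begin{lemma}
\label{lem:koszul}
We have $H_j(K_\bullet) = 0$ for $j \ge 2$ and $H_1(K_\bullet)_e = 0$ for $e \le 2d$.
In particular, $\dim J_{d-1} = n+1$ and $\dim J_d = (n+1)^2$.
\end{lemma}

\begin{proof}
The ideal $J$ has grade $n$. This gives the first claim and an isomorphism
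\begin{equation*}
H_1(K_\bullet) \cong \Ext^n(R/J,R)(-(n+1)(d-1)).
\end{equation*}
By local duality $H_1(K_\bullet)_e$ is dual to $H^1(\cI(3d-2-e))$, which vanishes for $e \le 2d$
by~\eqref{eq:numerics}. The last claim follows because $K_2$ starts in degree $2d-2 > d$.
\end{proof}

\subsection{Products of forms vanishing at the nodes}

\begin{lemma}
\label{lem:products}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $I^{(2)}_{2d-3} \to N_{2d-3}$ is surjective.
\item[(b)] If $d \in \{4,6\}$ then $I^{(2)}_{2d-3} = I_{d-2} \cdot I_{d-1}$.
\item[(c)] If $d=3$ then $I^{(2)}_4 = I_2 \cdot I_2$, and the subalgebra of $R$ generated by $I_2$
is defined by quadratic relations.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At each node the forms $f_i$ generate $\cI/\cI^2$, and by~\eqref{eq:numerics} forms of degree
$d-2$ take arbitrary values on $Z$. Hence $J_{2d-3} \to H^0((\cI/\cI^2)(2d-3))$ is surjective,
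so $I_{2d-3} = I^{(2)}_{2d-3} + J_{2d-3}$.

(b) Assume $d=6$. Then $I$ is $4$-regular by admissibility.
For a homogeneous ideal with $\dim R/I \le 1$ the regularity of $I^2$ is at most twice that of $I$,
see~\cite{Ch,GGP}. Therefore $I^2$ agrees with its saturation $I^{(2)}$ in degrees at least $8$.
Since $I$ is generated in degrees at most $4$, we get $I^{(2)}_9 = (I^2)_9 = I_4 \cdot I_5$.

Assume $d=4$. Let $\hP = \Bl_Z(\PP^4)$, with hyperplane class $H$ and exceptional divisor $E$.
A set of at most $8$ points in linearly general position in $\PP^4$ is cut out by quadrics as a
scheme, see~\cite[Theorem~1]{GL}.
So $W = I_2 = H^0(\hP,\cO(2H-E))$ is base point free, and $\dim W = 15-k \ge 7$.
It defines an exact Koszul complex on $\hP$ with terms
\begin{equation*}
C_j = \wedge^j W \otimes \cO((5-2j)H + (j-2)E), \qquad j \ge 0.
\end{equation*}
We have to show that $H^0(C_1) \to H^0(C_0)$ is surjective.
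The line bundles $\cO(H)$, $\cO(-H+E)$, and $\cO(-3H+2E)$ have no higher cohomology,
so $H^{j-1}(C_j) = 0$ for $j = 2,3,4$.
By the hypercohomology spectral sequence it remains to check that $H^4(C_6) \to H^4(C_5)$
is surjective. Since $K_{\hP} = -5H+3E$, the Serre dual of this map is
\begin{equation*}
\wedge^5 W^\vee \longrightarrow \wedge^6 W^\vee \otimes W, \qquad
\omega \longmapsto \sum (w_i^\vee \wedge \omega) \otimes w_i,
\end{equation*}
where $w_i$ and $w_i^\vee$ are dual bases. It is injective because $\dim W > 5$.

(c) We may assume that the nodes are the first $k$ coordinate points.
Then $I_2$ is spanned by the quadratic monomials other than $x_0^2,\dots,x_{k-1}^2$, and
$I^{(2)}_4$ is spanned by the quartic monomials in which each of $x_0,\dots,x_{k-1}$ occurs at most
twice. Writing such a monomial as $x_ax_bx_cx_e$ with $a \le b \le c \le e$, we see that it is the
product of $x_ax_c \in I_2$ and $x_bx_e \in I_2$.
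Finally, the algebra generated by all monomials of a given degree with given upper bounds on the
exponents is defined by quadratic relations~\cite[Theorem~14.2]{St}.
\end{proof}

\begin{lemma}
\label{lem:injective}
The map $N_d \to \Hom(N_{d-1},N_{2d-1})$ given by multiplication is injective.
\end{lemma}

\begin{proof}
If $g$ is in the kernel then $g$ is orthogonal to $I_{d-1} \cdot I_{d-1}$ by~\eqref{eq:duality}.
This space contains $R_1 \cdot I^{(2)}_{2d-3}$ by Lemma~\ref{lem:products}(b,c).
By Lemma~\ref{lem:products}(a) its image in $N_{2d-2}$ contains $R_1 \cdot N_{2d-3}$, which is all
of $N_{2d-2}$ because $I$ is generated in degrees at most $d-1$. Hence $g = 0$.
\end{proof}

\subsection{The differential of the period map}

We use the following extension of Griffiths' theorem, due to Dimca, Saito, and
Wotzlaw~\cite[\S2]{DSW}. Let $Y = \{F=0\} \subset \PP^{2m}$ be a nodal hypersurface of degree $d$
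with complement $U$. Let $R_Y$, $I_Y$, and $J_Y$ be the polynomial ring, the ideal of the nodes,
and the Jacobian ideal, and let $\Omega$ be the standard generator of
$H^0(\omega_{\PP^{2m}}(2m+1))$. Then the maps $a \mapsto [a\Omega/F^{q+1}]$ induce isomorphisms
onto the graded pieces of the Hodge filtration:
\begin{equation}
\label{eq:dsw}
\Gr^{2m-q} H^{2m}(U,\CC) \cong
\begin{cases}
(R_Y/J_Y)_{(q+1)d-2m-1}, & \text{if $q < m$},\\
(I_Y/J_Y)_{(q+1)d-2m-1}, & \text{if $q = m$}.
\end{cases}
\end{equation}
For one-nodal hypersurfaces the next statement is~\cite[Propositions~2.3 and~2.4]{KT}.

\begin{proposition}
\label{prop:hodge}
The only nonzero Hodge components of $H^{2m-1}(\hX_f)$ are
\begin{equation*}
H^{m,m-1}(\hX_f) \cong N_{d-1} \qquad\text{and}\qquad H^{m-1,m}(\hX_f) \cong N_{2d-1}.
\end{equation*}
Up to a nonzero constant, the differential of the period map takes a tangent vector $g \in I_d$
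of $\cS_k$ to the multiplication by $g$.
\end{proposition}

\begin{proof}
We first consider an arbitrary nodal $Y \subset \PP^{2m}$.
Let $\hP$ be the blowup of $\PP^{2m}$ at the nodes, with exceptional divisor $E$.
Then $U = \hP \setminus (\hY \cup E)$, where $\hY \cup E$ has simple normal crossings and
$\hY \cap E$ is a disjoint union of smooth quadrics. The weight spectral sequence shows that
\begin{equation*}
W_{2m+1}H^{2m}(U,\QQ) \cong H^{2m-1}(\hY,\QQ)(-1),
\end{equation*}
and that the quotient of $H^{2m}(U,\QQ)$ by this subspace is of type $(m+1,m+1)$.
So~\eqref{eq:dsw} computes all Hodge components of $H^{2m-1}(\hY)$ of type $(p,2m-1-p)$ with
$p \ge m-1$, except that $H^{m,m-1}(\hY)$ is only a subspace of $(R_Y/J_Y)_{md-2m-1}$.
If $a \in I_Y$ then $a\Omega/F^m$ has no pole along $E$. Its class therefore comes from
$\hP \setminus \hY$ and lies in $W_{2m+1}$. Thus
\begin{equation}
\label{eq:inclusion}
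(I_Y/J_Y)_{md-2m-1} \subset H^{m,m-1}(\hY), \qquad
(I_Y/J_Y)_{(m+1)d-2m-1} = H^{m-1,m}(\hY).
\end{equation}
In an equisingular family with tangent vector $G \in I_Y$, the Gauss--Manin connection takes
$[a\Omega/F^m]$ to $-m[Ga\Omega/F^{m+1}]$.

If $d \in \{3,4\}$ we take $Y = X_f$. The left sides in~\eqref{eq:inclusion} are $N_{d-1}$ and
$N_{2d-1}$. They have the same dimension by~\eqref{eq:duality}, so the inclusion is an equality by
Hodge symmetry. For $q < m-1$ the degree in~\eqref{eq:dsw} is negative, so the other components
vanish.

If $d=6$ we choose a general cubic form $h \in R_3$ and take the sextic threefold
\begin{equation*}
Y = \{ (v^3+h)^2 = f \} \subset \PP^4.
\end{equation*}
The substitution $w = v^3+h$ presents $Y$ as a $\mu_3$-covering of $X_f$ branched along the
surface $\{w = h\}$, which is smooth and avoids the nodes.
So $Y$ is nodal and $H^3(\hX_f,\QQ) = H^3(\hY,\QQ)^{\mu_3}$, and the same holds for all
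nearby forms in $\cS_k$ with the same $h$.
A form $a\Omega/F^{q+1}$ is $\mu_3$-invariant exactly when $a \in v^2R[w]$.
The ideal $J_Y$ is generated by $v^2w$ and the forms $2w\,\partial h/\partial x_i - f_i$,
and $v \ne 0$ at the nodes, so
\begin{equation*}
I_Y \cap v^2R[w] = v^2 \cdot (w,I), \qquad J_Y \cap v^2R[w] = v^2 \cdot (w,J).
\end{equation*}
Hence the invariant parts of the left sides in~\eqref{eq:inclusion} are $v^2N_5$ and $v^2N_{11}$,
the invariant part of $H^{3,0}(\hY) \cong (R_Y)_1$ is zero, and we conclude as before.
\end{proof}

\section{Reconstruction of the equation}

In this section we recover an admissible form from the differential of the period map
and prove Theorem~\ref{thm:main}.

\subsection{Homomorphisms to the Jacobian ring}

Set $M = I_{\ge d-1}$. Since $I$ is $(d-1)$-regular, $M$ has a linear resolution:
its $t$-th term is a sum of copies of $R(-(d-1)-t)$.
In particular, $M$ is generated by $I_{d-1}$, subject only to the linear syzygies
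\begin{equation}
\label{eq:syzygy}
\sum x_ia_i = 0, \qquad a_i \in I_{d-1}.
\end{equation}

\begin{lemma}
\label{lem:hom}
Let $f$ and $f'$ be admissible forms with the same $(n,d)$. For $e \in \{0,1\}$ multiplication
gives an isomorphism $R_e \cong \Hom_R(M,R/J')_e$.
\end{lemma}

\begin{proof}
The ideal $M$ has grade $n$, so $\Hom(M,R) = R$ and $\Ext^t(M,R) = 0$ for $1 \le t \le n-2$.
It is therefore enough to show that $\Ext^t(M,J')_e = 0$ for $t \le 1$.
Note that for any graded module $L$ the space $\Ext^t(M,L)_e$ is a subquotient of a sum of copies
of $L_{d-1+t+e}$.

Let $K_\bullet$ be the Koszul complex of the derivatives of $f'$. We claim that
\begin{equation}
\label{eq:ext-k}
\Ext^t(M,K_j)_e = 0 \qquad\text{for $j \ge 1$ and $t \le j$}.
\end{equation}
For $t=0$ this space is $(K_j)_e = 0$, and the case $1 \le t \le n-2$ was noted above.
If $t \ge n-1$ then $t(d-2) > d$ by~\eqref{eq:numerics}. Hence $d-1+t+e < t(d-1) \le j(d-1)$
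and $(K_j)_{d-1+t+e} = 0$. This proves~\eqref{eq:ext-k}.

Let $B_j \subset Z_j \subset K_j$ be the boundaries and the cycles.
For $j \ge 2$ Lemma~\ref{lem:koszul} gives exact sequences
$0 \to B_j \to K_j \to B_{j-1} \to 0$, and $B_{n+1} = 0$.
By~\eqref{eq:ext-k} and descending induction, $\Ext^t(M,B_{j-1})_e = 0$ for $j \ge 2$ and $t \le j$.
Lemma~\ref{lem:koszul} also gives $\Ext^t(M,Z_1/B_1)_e = 0$ for $t \le 2$, because $d+2 \le 2d$.
Thus $\Ext^t(M,Z_1)_e = 0$ for $t \le 2$.
The required vanishing now follows from~\eqref{eq:ext-k} and the sequence
$0 \to Z_1 \to K_1 \to J' \to 0$.
\end{proof}

\subsection{The symmetrizer}

We say that a linear map $\varphi \colon N_{d-1} \to N_d$ is {\sf symmetric} if
\begin{equation*}
a\,\varphi(b) = b\,\varphi(a) \quad\text{in $N_{2d-1}$} \qquad\text{for all $a,b \in I_{d-1}$}.
\end{equation*}

\begin{proposition}
\label{prop:symmetrizer}
Multiplication identifies $R_1$ with the space of symmetric maps.
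\end{proposition}

\begin{proof}
Multiplication by a linear form is clearly symmetric. Conversely, let $\varphi$ be symmetric.
By Lemma~\ref{lem:hom} with $f' = f$ and $e=1$, it is enough to show that $\varphi$ extends to a
homomorphism $M \to R/J$ of degree $1$.
So we take a syzygy~\eqref{eq:syzygy} and prove the vanishing of
\begin{equation*}
s = \sum x_i\,\varphi(a_i) \in N_{d+1}.
\end{equation*}
By~\eqref{eq:duality} and Lemma~\ref{lem:products}(a) it suffices to check that
$\langle s,u \rangle = 0$ for all $u \in I^{(2)}_{2d-3}$.

Assume $d \in \{4,6\}$. For $b \in I_{d-1}$ the symmetry of $\varphi$ gives
\begin{equation*}
bs = \sum x_i\,b\,\varphi(a_i) = \Big(\sum x_ia_i\Big)\varphi(b) = 0.
\end{equation*}
Hence $\langle s,bc \rangle = \langle bs,c \rangle = 0$ for all $c \in I_{d-2}$,
and we conclude by Lemma~\ref{lem:products}(b).

Assume $d=3$. Consider the trilinear form $T(a,b,c) = \langle \varphi(a),bc \rangle$ on $I_2$.
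It is symmetric in $b$ and $c$. It is also symmetric in $a$ and $b$, since it equals
$\langle b\,\varphi(a),c \rangle$. So $T$ is a linear function on the third symmetric power of $I_2$.
For fixed $a$ it depends only on the product $bc \in R_4$, so it vanishes on the multiples of all
quadratic relations among elements of $I_2$.
By Lemma~\ref{lem:products}(c) there is a linear function $\Lambda$ on
$I_2 \cdot I_2 \cdot I_2 \subset R_6$ with $T(a,b,c) = \Lambda(abc)$.
For $u \in I^{(2)}_3$ we have $x_iu \in I^{(2)}_4 = I_2 \cdot I_2$, and therefore
\begin{equation*}
\langle s,u \rangle = \sum \langle \varphi(a_i),x_iu \rangle = \Lambda\Big(u\sum x_ia_i\Big) = 0.
\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Using Lemma~\ref{lem:injective}, we regard $N_d$ as a subspace of $\Hom(N_{d-1},N_{2d-1})$.

\begin{proposition}
\label{prop:variational}
Let $f$ and $f'$ be admissible forms with the same $(n,d)$. Assume there are linear isomorphisms
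$\alpha \colon N_{d-1} \to N'_{d-1}$ and $\beta \colon N_{2d-1} \to N'_{2d-1}$
that take the subspace $N_d$ onto $N'_d$. Then $f$ and $f'$ differ by a linear change of coordinates.
\end{proposition}

\begin{proof}
Let $\tau \colon N_d \to N'_d$ be the induced isomorphism, so that $\beta(ga) = \tau(g)\alpha(a)$.
The map $\varphi \mapsto \tau\varphi\alpha^{-1}$ identifies the symmetric maps for $f$ with those
for $f'$. By Proposition~\ref{prop:symmetrizer} there is $\lambda \in \GL(R_1)$ such that
\begin{equation*}
\tau(\ell a) = \lambda(\ell)\,\alpha(a) \qquad\text{for all $\ell \in R_1$ and $a \in N_{d-1}$}.
\end{equation*}
Replacing $f$ by $\lambda(f)$, we may assume that $\lambda$ is the identity.
Then $\sum x_i\,\alpha(a_i) = 0$ for every syzygy~\eqref{eq:syzygy}, so $\alpha$ extends to a
homomorphism $M \to R/J'$ of degree $0$.
By Lemma~\ref{lem:hom} it is the multiplication by a constant, which is nonzero since $\alpha \ne 0$.
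This homomorphism vanishes on $J_{d-1}$, so $J_{d-1} \subset J'_{d-1}$.
Both spaces have dimension $n+1$, hence $J = J'$.

We finish as in~\cite{Do}. The form $(1-t)f + tf'$ has Jacobian ideal $J$ for all $t$ in a cofinite
subset of $\CC$ containing $0$ and $1$.
For such $t$ the tangent space to its $\GL_{n+1}$-orbit is the fixed space $J_d$, which contains
$f'-f$. By Mather's lemma~\cite[Lemma~3.1]{Ma}, a connected submanifold that is tangent to the orbits,
and along which they have constant dimension, lies in one orbit. So $f' \in \GL_{n+1} \cdot f$.
\end{proof}

The passage to the generic Torelli theorem is the usual one, cf.~\cite{CDT}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $\widetilde{\cS}_k \to \cS_k$ be the finite \'etale covering parameterizing symplectic
level~$3$ structures on $\Jac(\hX_f)$. Let $P$ be the period morphism from $\widetilde{\cS}_k$ to
the fine moduli space of principally polarized abelian varieties with level~$3$ structure.
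By Proposition~\ref{prop:hodge} and Lemmas~\ref{lem:koszul} and~\ref{lem:injective},
at a point over $f$ the image of $dP$ is the space $N_d$, and its dimension
\begin{equation*}
r = \dim R_d - k - (n+1)^2
\end{equation*}
does not depend on $f$.
Hence the closure $\Sigma$ of the image of $P$ has pure dimension $r$, and every component of
$\widetilde{\cS}_k$ dominates a component of $\Sigma$.
The preimage of the smooth locus of $\Sigma$ is therefore dense and open.
It is invariant under changes of the level structure, so it is the preimage of a dense open
$\GL_{n+1}$-invariant subset $\cS_k^\circ \subset \cS_k$.

Let $f$ and $f'$ be as in the theorem. For suitable level structures they have the same image
under $P$, and it is a smooth point of $\Sigma$.
The images of $dP$ at $f$ and at $f'$ are $r$-dimensional subspaces of the tangent space to $\Sigma$
at this point, so they coincide. Now Proposition~\ref{prop:variational} applies.
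\end{proof}

\section{Intersections of a quadric and a cubic}

In this section we prove Theorem~\ref{thm:23}. Accordingly, $(n,d) = (6,3)$ and $0 \le k \le 6$.

\subsection{Projection from a node}
\label{ss:projection}

The following construction is classical, cf.~\cite{ClG}.
With a threefold $X = \{Q = C = 0\} \subset \PP^5$, where $Q$ is a nondegenerate quadratic form
and $C$ is a cubic form in $x_1,\dots,x_6$, we associate the cubic fivefold
\begin{equation*}
Y = \{x_0Q + C = 0\} \subset \PP^6,
\end{equation*}
which has a node at $p_0 = (1:0:\dots:0)$.

\begin{proposition}
\label{prop:correspondence}
This construction is a bijection from $\cX_k$ to the set of projective equivalence classes of pairs
$(Y,p_0)$, where $Y$ is defined by a form in $\cS_{k+1}$ and $p_0$ is a node of $Y$.
Moreover, $\Jac(\hX) \cong \Jac(\hY)$.
\end{proposition}

\begin{proof}
The embedding of $X$ is anticanonical, so isomorphisms of such threefolds are linear.
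The forms $Q$ and $C$ are determined by $X$ up to scaling and adding to $C$ a multiple of $Q$,
and these changes are absorbed by the coordinate $x_0$.
Conversely, $X$ is the scheme of lines on $Y$ through $p_0$.

The fivefold $Y$ is smooth where $Q \ne 0$. Near a point of $X$ choose analytic coordinates
$(u,y)$ on $\PP^5$ with $u = Q$, and write $C = c(y) + u\,e(u,y)$.
Then $X = \{u = c(y) = 0\}$ and $Y = \{u(x_0+e) + c(y) = 0\}$.
So the projection from $p_0$ is a bijection from the singular points of $Y \setminus \{p_0\}$
to those of $X$, and nodes correspond to nodes.
The nodes of $Y$ are linearly independent if and only if those of $X$ are.
This proves the first claim.

For the second claim we use a general remark.
Let $V$ be a smooth projective fivefold and let $V^\circ \subset V$ be a dense open subset with
$H^5(V \setminus V^\circ,\ZZ) = 0$. Then $H^5_c(V^\circ,\ZZ) \to H^5(V,\ZZ)$ is a surjective morphism
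of mixed Hodge structures compatible with the cup product.
Hence $H^5(V,\ZZ)$ modulo torsion is the quotient of $H^5_c(V^\circ,\ZZ)$ by the radical of the cup
product, and so it depends only on $V^\circ$.

Let $D$ be the set of nodes of $X$. The projection from $p_0$ gives
$\Bl_{p_0}(Y) \cong \Bl_X(\PP^5)$. Therefore the smooth fivefolds
\begin{equation*}
\hY \qquad\text{and}\qquad V = \Bl_{\hX}(\Bl_D(\PP^5))
\end{equation*}
are isomorphic over $\PP^5 \setminus D$.
Over a point of $D$ the fiber of $\hY$ is the union of a line and a smooth four-dimensional quadric
meeting in a point, and the fiber of $V$ is the blowup of $\PP^4$ along a smooth quadric surface.
Neither fiber has cohomology in degree $5$. Thus $\Jac(\hY) \cong \Jac(V)$ by the remark,
and $\Jac(V) \cong \Jac(\hX)$ by the blowup formula.
\end{proof}

Let $W$ be the space of cubic forms singular at the first $k+1$ coordinate points $p_0,\dots,p_k$.
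Its base locus consists of these points and the lines joining them.
A general $f \in W$ has a node at each $p_i$, because the quadratic form
$\sum_{a<b} x_ax_b$ in six variables is nondegenerate.
It is smooth at the other points of the line $p_ip_j$, because it contains a monomial $x_ix_jx_l$
with $l \ne i,j$.
By Bertini's theorem $W \cap \cS_{k+1}$ is dense in $W$.
Every $\GL_7$-orbit in $\cS_{k+1}$ meets $W$, so $\cS_{k+1}$ and $\cX_k$ are nonempty and irreducible.

\subsection{Automorphisms}

\begin{lemma}
\label{lem:automorphisms}
For general $f \in W$, every projective automorphism of $X_f$ fixes each node.
\end{lemma}

\begin{proof}
Let $G \subset \GL_7$ be the group preserving the set $\{p_0,\dots,p_k\}$.
If the claim fails, the stabilizer of $f$ in $G$ permutes the nodes nontrivially.
Every connected component of a complex linear algebraic group contains an element of finite order,
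so there is a non-scalar $\gamma \in G$ of finite order that fixes $f$.

By Rosenlicht's theorem, the conormal space to a general $G$-orbit in $W$ is spanned by the
differentials of invariant rational functions.
Hence $\gamma$ acts trivially on the normal space to the orbit at $f$.
The tangent space to the orbit lies in $J_3$, and $W = I^{(2)}_3$ surjects onto $N_3$ by
Lemma~\ref{lem:products}(a). So $\gamma$ acts trivially on $N_3$, which has dimension
$35-(k+1) \ge 28$.

Let $\lambda_0,\dots,\lambda_6$ be the eigenvalues of $\gamma$ on $R_1$.
Let $\mu \le 6$ be the largest multiplicity of an eigenvalue, and let $\nu \le 7\mu$ be the sum of
the squares of the multiplicities.
By Lemma~\ref{lem:koszul} we have $J_3 \cong \mathfrak{gl}_7$ as representations of $\gamma$, hence
\begin{equation}
\label{eq:lower}
\dim R_3^\gamma \ge \dim N_3 + \dim J_3^\gamma \ge 28 + \nu.
\end{equation}
On the other hand, counting invariant monomials gives
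\begin{equation*}
6\dim R_3^\gamma =
\#\{(a,b,c) \mid \lambda_a\lambda_b\lambda_c = 1\}
+ 3\,\#\{(a,b) \mid \lambda_a^2\lambda_b = 1\}
+ 2\,\#\{a \mid \lambda_a^3 = 1\}.
\end{equation*}
The first set has at most $7\nu$ elements, by the Cauchy--Schwarz inequality applied for each $a$.
The second has at most $7\mu$ elements, and the third at most $7$.
Comparing with~\eqref{eq:lower} we obtain $154 \le \nu + 21\mu \le 28\mu$, so $\mu = 6$ and $\nu = 37$.

Thus six variables share an eigenvalue, and the seventh has a different one.
The cubic monomials of degree $0$, $1$, $2$, $3$ in the seventh variable form groups of sizes
$56$, $21$, $6$, $1$, and two consecutive groups cannot both be invariant.
So $\dim R_3^\gamma \le 62 < 65$, contradicting~\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:23}}

Let $X \in \cX_k$ be general and let $(Y,p_0)$ be the corresponding pair.
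The equation of $Y$ lies in $\cS_{k+1}^\circ$.
By Proposition~\ref{prop:correspondence} and Theorem~\ref{thm:main}, a threefold $X' \in \cX_k$
satisfies $\Jac(\hX') \cong \Jac(\hX)$ if and only if it corresponds to one of the pairs
$(Y,p_0),\dots,(Y,p_k)$. These $k+1$ pairs are inequivalent by Lemma~\ref{lem:automorphisms}.

It remains to show that the corresponding threefolds $X_0,\dots,X_k$ are birational, and it is enough
to compare $X_0$ and $X_1$. The equation of $Y$ has the form
\begin{equation*}
x_0x_1F_1 + x_0F_2 + x_1G_2 + G_3 = 0,
\end{equation*}
where $F_1,F_2,G_2,G_3$ are forms in $x_2,\dots,x_6$ of the indicated degrees,
and $F_1 \ne 0$ because $p_0$ is a node. Then
\begin{equation*}
X_0 = \{x_1F_1 + F_2 = x_1G_2 + G_3 = 0\}, \qquad
X_1 = \{x_0F_1 + G_2 = x_0F_2 + G_3 = 0\}.
\end{equation*}
Where $F_1 \ne 0$ we can eliminate $x_1$ and $x_0$, respectively.
This identifies dense open subsets of $X_0$ and $X_1$ with the same open subset of the quartic
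$\{F_1G_3 = F_2G_2\} \subset \PP^4$. \qed

\begin{remark}
For $k=1$ the map $X_0 \dashrightarrow X_1$ is the Sarkisov link studied by Cheltsov and
Grinenko~\cite{ChG}, who proved that $X_0$ and $X_1$ are the only Mori fiber spaces birational to a
general $X_0$. So in this case a general fiber of the period map is precisely the set of Fano models
in one birational class.
\end{remark}

\end{document}
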